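\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,xspace,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MG}{\textsc{MinGreedy}\xspace}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Minimum Degree Matching: Tight Guarantees\\ on Bounded Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \MG algorithm repeatedly matches a node of minimum degree to a random neighbor. For graphs of maximum degree~$\Delta$ its best known guarantee is $\frac{\Delta-1}{2\Delta-3}$. This bound was conjectured by Besser and Poloczek and proved by Besser, and it is tight if the neighbor is chosen by an adversary.

We improve the guarantee for every $\Delta\ge3$. We show that the worst case expected approximation ratio of \MG is $\frac12+(1+o(1))\frac{\ln\Delta}{2\Delta}$, by a guarantee and a matching family of hard graphs. For $\Delta=3$ we show that the ratio is exactly~$\frac56$. Hence \MG is an optimal fully randomized priority algorithm for these graphs.

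On regular graphs randomness is not needed to stay away from~$\frac12$: we prove a guarantee of~$\frac23$ for every degree and arbitrary tie breaking, and this constant is best possible.
\end{abstract}

\section{Introduction}

The \MG algorithm of Tinhofer~\cite{tin} is one of the simplest heuristics for maximum cardinality matching. In each step it selects a node of minimum non-zero degree, the \emph{first endpoint}, matches it to a uniformly random neighbor, and removes both nodes. It runs in linear time, and on random cubic graphs it leaves only $o(n)$ of the $n$ nodes unmatched in expectation~\cite{frs}.

Besser and Poloczek~\cite{bp} studied its worst case. They constructed graphs on which the approximation ratio tends to~$\frac12$, and then turned to graphs of maximum degree~$\Delta$. They proved a guarantee of $\frac{\Delta-1}{2\Delta-3}$ for $\Delta=3$ and for $\Delta$-regular graphs, and of $\frac{\Delta-1/2}{2\Delta-2}$ in general. Their conjecture that $\frac{\Delta-1}{2\Delta-3}$ always holds was confirmed by Besser~\cite{bes}. For bipartite graphs Besser and Werth~\cite{bw} obtained $\frac{\Delta}{2\Delta-2}$.

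These bounds hold even if an adversary picks the neighbor, and in that setting the last two are tight. The benefit of the random neighbor is posed as an open problem in~\cite{bp}; see also~\cite{bw}. Let $\rho(\Delta)$ be the worst case expected approximation ratio of \MG on graphs of maximum degree at most~$\Delta$. The work above and the hard instances of~\cite{bp} give
\[
\frac12+\frac1{4\Delta-6}\le\rho(\Delta)\le\frac12+O\Bigl(\frac{\log\Delta}{\sqrt\Delta}\Bigr)
\qquad\text{and}\qquad \frac23\le\rho(3)\le\frac56 .
\]

Our first result closes the asymptotic gap, including the leading constant:
\[
\frac12+\frac{\ln\Delta-O(1)}{2\Delta}\;\le\;\rho(\Delta)\;\le\;\frac12+\frac{\ln\Delta+O(\sqrt{\ln\Delta})}{2\Delta}
\]
(see Sect.~\ref{sec:hard} and Sect.~\ref{sec:general}). So the random neighbor multiplies the advantage over~$\frac12$ by about $2\ln\Delta$. Our guarantee is explicit and exceeds $\frac{\Delta-1}{2\Delta-3}$ for every $\Delta\ge4$. For comparison, the best guarantees we know of for other randomized greedy algorithms on general graphs are $0.531$ for \textsc{MRG}~\cite{twz} and $0.560$ for \textsc{Ranking}~\cite{dy}. Ours is larger than both for $\Delta\le17$.

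For maximum degree three we determine the exact value, $\rho(3)=\frac56$ (see Sect.~\ref{sec:three}). This settles a question about greedy algorithms at large. Fully randomized priority algorithms~\cite{bnr,ab} form a broad class that contains \MG, \textsc{MRG} and \textsc{Ranking}. No algorithm in this class beats~$\frac56$ on graphs of maximum degree three~\cite{pol,bp}. Thus \MG is optimal in the class.

Finally we revisit the deterministic guarantee of~\cite{bp} for regular graphs, which tends to~$\frac12$ as the degree grows. We replace it by~$\frac23$ and show that no larger constant holds for all degrees (see Sect.~\ref{sec:regular}).

We do not use the transfers between augmenting paths of~\cite{bp,bes,bw}. Instead we work with potentials that depend on node degrees, in the spirit of the Caro--Wei bound for independent sets~\cite{wei}. For $\Delta=3$ we also use the reductions for nodes of degree one and two due to Karp and Sipser~\cite{ks}.

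\subsection{The Maximum Cardinality Matching Problem}

Input graphs are finite and simple. We write $\nu(G)$ for the size of a maximum matching, $M$ for the matching computed by the algorithm, and $d(v)$ for the current degree of~$v$. A node is \emph{essential} if every maximum matching covers it. Every non-isolated node is covered by some maximum matching.

Tinhofer selects the first endpoint uniformly among the nodes of minimum degree. All our bounds on $\E|M|$, upper and lower, hold for \emph{every} rule that selects such a node, even one that is randomized and depends on the past. In the \emph{deterministic} \MG the neighbor is arbitrary as well.

\section{Hard Instances for \MG}\label{sec:hard}

As in~\cite{bp}, every first endpoint will have one private neighbor, which it is unlikely to pick. The new feature is that the other neighbors spend almost their entire degree on keeping the unmatched nodes from being selected.

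\begin{theorem}\label{thm:hard}
For large $\Delta$ there is a graph with at most $2\Delta$ nodes and maximum degree at most~$\Delta$ on which the expected approximation ratio of \MG is at most
$\frac12+\frac{\ln\Delta+O(\sqrt{\ln\Delta})}{2\Delta}$.
\end{theorem}

\begin{proof}
Let $L=\lceil\sum_{j\le\Delta}1/j\rceil$, and let $s=2^h$ satisfy $\sqrt L\le s<2\sqrt L$. Let $p$ be the largest multiple of $2s$ with $2(s+1)p+2L+2\le\Delta$, and put $m=sp$. Then $2m=(1-O(1/s))\Delta$.

\head{The Graph.}
Take a complete binary tree of height~$h$. Split a set $P$ of $m$ nodes into $s$ blocks of size~$p$, one for each leaf. For a tree vertex~$\tau$ let $P_\tau$ be the union of the blocks below~$\tau$. Create a set $A_\tau$ of new nodes and join it completely to~$P_\tau$. Its size is $3p/2^{i+2}$ if $\tau$ has height $i<h$, and $p/s+L$ if $\tau$ is the root. For $\tau$ of height $i<h$, the sets in the subtree of~$\tau$ have total size
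\begin{equation}\label{eq:subtree}
\sum_{j=0}^{i}2^{i-j}\,\frac{3p}{2^{j+2}}=|P_\tau|-\frac p{2^{i+2}} .
\end{equation}
Hence $A=\bigcup_\tau A_\tau$ has $m+L$ nodes. Add a set $X$ of two nodes and a set $W$ of $|A|+m+2$ nodes, and join $W$ completely to $P\cup X$. Finally join each node of~$A$ to its own \emph{private} neighbor in~$W$.

The graph has a perfect matching, of size $2m+L+2\le\Delta$. The largest degrees occur in~$P$, and they are at most $|W|+2p+L\le\Delta$.

\head{The Order of Selection.}
As long as $A$ is non-empty, the first endpoint lies in~$A$. Indeed, assume that this has been so far and that $j\le m$ nodes of~$P$ remain. Then degrees are at most $j+1$ in~$A$, at least $j+2$ in~$W$, and at least $m+2$ in $P\cup X$.

Moreover, while $A_\tau$ is non-empty, no node of $A_{\tau'}$ is selected for a proper ancestor $\tau'$ of~$\tau$. Consider a first violation, and let $\tau''$ be the child of $\tau'$ whose subtree does not contain~$\tau$. So far only first endpoints from the subtree of $\tau''$ have removed nodes of $P_{\tau''}$. By~\eqref{eq:subtree} this set is non-empty. So the nodes of $A_{\tau'}$ have larger degree than those of $A_\tau$, a contradiction.

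\head{Counting Private Steps.}
Call a step \emph{private} if it matches a node of~$A$ to its private neighbor. By~\eqref{eq:subtree}, a step from $A_\tau$ at height $i<h$ is private with probability at most $2^{i+2}/p$. So the number $\Gamma_1$ of private steps below the root satisfies $\E\Gamma_1\le 3\cdot2s$.

Let $\Gamma_2$ count the private steps at the root that occur while $P$ is non-empty. If $j$ nodes of $P$ remain, such a step is private with probability $\frac1{j+1}$. Hence $\Gamma_2$ is dominated by a sum of independent geometric variables $Y_1,\dots,Y_m$, where $Y_j$ has mean $1/j$ and variance at most $2/j$. It follows that $\E\max\{0,\Gamma_2-L\}\le\sqrt{2L}$.

When $A$ is exhausted, $\max\{0,\Gamma_1+\Gamma_2-L\}$ nodes of $P$ remain, and every remaining edge meets $P\cup X$. Thus $\E|M|\le m+L+2+6s+\sqrt{2L}$. Dividing by $2m+L+2$ gives the claim.
\end{proof}

\section{Guarantees for \MG on Bounded Degree Graphs}

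In this section degrees are at most $\Delta\ge3$. Given numbers $a_1\ge\dots\ge a_\Delta\ge0$, we give a node of degree~$j$ the weight $\varphi(j)=a_1+\dots+a_j$, with $\varphi(0)=0$. We put $a_0=0$.

\begin{lemma}\label{lem:drain}
Let $u$ have minimum non-zero degree~$k$ and let $v$ be a neighbor of~$u$. Let $U$ be a set of other nodes that contains $r$ neighbors of~$u$. Removing $u$ and $v$ decreases the weight of~$U$ by at most $(\Delta-1)a_k+ra_{k-1}$.
\end{lemma}
\begin{proof}
Remove $v$ first. At most $\Delta-1$ nodes of $U$ lose an edge, and each had degree at least~$k$. When $u$ is removed next, its neighbors have degree at least $k-1$. For $k=1$ we have $r=0$.
\end{proof}

\subsection{A Guarantee for Regular Graphs}\label{sec:regular}

\begin{theorem}\label{thm:regular}
The deterministic \MG finds at least $\frac23\sum_v\frac{d(v)}{d(v)+\Delta}$ edges. In particular, its approximation ratio on $\Delta$-regular graphs is at least~$\frac23$. For every $\Delta$ there is a $\Delta$-regular graph on which some run has ratio at most $\frac{2\Delta+2}{3\Delta-1}$.
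\end{theorem}
\begin{proof}
Take $\varphi(j)=\frac23\cdot\frac j{j+\Delta}$. It suffices to show that each step decreases the total weight by at most one. Let the first endpoint have degree~$k$, and put $m=k+\Delta$. Since $k\le\Delta$ we have $2(k-1)\le m-2$, and therefore
\[
(\Delta-1)a_k+(k-1)a_{k-1}=\frac{2\Delta}3\Bigl(\frac{\Delta-1}{m(m-1)}+\frac{k-1}{(m-1)(m-2)}\Bigr)\le\frac{2\Delta}{3m}.
\]
By Lemma~\ref{lem:drain} the decrease is at most $\varphi(k)+\varphi(\Delta)+\frac{2\Delta}{3m}=1$. For a regular graph on $n$ nodes we obtain $|M|\ge n/3\ge\frac23\nu(G)$.

For the last claim start with a set $W$ of $\Delta-1$ isolated nodes. For $k=1,\dots,\Delta$ add two adjacent nodes $u_k,v_k$. Join $u_k$ to $k-1$ nodes of $W\cup\{u_1,\dots,u_{k-1}\}$, and join $v_k$ to the other $\Delta-1$ nodes of this set. After round~$k$ all nodes of $W\cup\{u_1,\dots,u_k\}$ have degree~$k$, and $v_1,\dots,v_k$ have degree~$\Delta$. So the final graph is $\Delta$-regular on $3\Delta-1$ nodes, and $u_\Delta v_\Delta,\dots,u_1v_1$ is a complete run with $\Delta$ edges. By Vizing's theorem the edges split into $\Delta+1$ matchings. One of them has at least $\frac{\Delta(3\Delta-1)}{2(\Delta+1)}$ edges.
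\end{proof}

\subsection{A Guarantee for Graphs with Maximum Degree $\Delta\ge4$}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $\Delta\ge4$ and $\ell=\ln\frac{\Delta+1}2$. Then
\[
\rho(\Delta)\ge\frac12+\max\Bigl\{\frac3{4\Delta+2},\ \frac{\ell}{2(\Delta-1+\ell)}\Bigr\}.
\]
\end{theorem}

Together with Theorem~\ref{thm:hard} this gives the asymptotics stated in the introduction. It also shows that the worst case ratio on graphs with $n$ nodes is $\frac12+\Theta(\frac{\log n}n)$.

Why does a logarithm appear? A node that stays unmatched has to lose its edges one after another. When its degree is~$k$, the first endpoint has degree at most~$k$ and picks an optimal neighbor with probability at least~$1/k$. We let exposed nodes carry this future gain as their weight.

\begin{lemma}\label{lem:pot}
Assume that $\varphi(\Delta)\le\alpha/2$ and that for all $1\le k\le\Delta$
\begin{align}
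\alpha+(\Delta-1)a_k+(k-1)a_{k-1}+\bigl(1-\tfrac1k\bigr)\bigl(\varphi(\Delta)-\varphi(k)\bigr)&\le1,\label{eq:c1}\\
\alpha+(\Delta-1)a_k+\bigl(1-\tfrac1k\bigr)\bigl(\alpha-2\varphi(k)+2a_{k-1}\bigr)&\le1.\label{eq:c2}
\end{align}
Then $\E|M|\ge\alpha\,\nu(G)$.
\end{lemma}
\begin{proof}
The \emph{score} of a matching $N$ is $\alpha|N|$ plus the weight of the nodes that $N$ leaves exposed. Let $\Lambda(G)$ be the largest score. We have $\Lambda(G)\ge\alpha\nu(G)$, and $\Lambda(G)=0$ if there are no edges. So it suffices to show that one step decreases $\Lambda$ by at most one in expectation.

Let $u$ be the first endpoint and $k=d(u)$. Some matching $N$ of largest score covers~$u$. To see this, assume that $u$ is exposed and let $x$ be a neighbor. If $x$ is exposed, add $ux$. Otherwise replace the edge $xy$ of~$N$ by $xu$. The score does not drop, because $2\varphi(\Delta)\le\alpha$ and $d(y)\ge k$.

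Let $uu'\in N$, and let $u$ have $r\le k-1$ exposed neighbors. When $u$ is matched to~$v$, we delete the edges of $N$ at $u$ and~$v$. Put $B=\alpha+(\Delta-1)a_k+ra_{k-1}$. By Lemma~\ref{lem:drain} the score drops by at most
\begin{itemize}[noitemsep]
\item $B$, if $v=u'$;
\item $B+\varphi(\Delta)-\varphi(k)$, if $v$ is exposed, since $u'$ replaces $v$ as an exposed node;
\item $B+\alpha-2\varphi(k)+2a_{k-1}$ otherwise, since $u'$ and the mate of $v$ become exposed.
\end{itemize}
The cases have probabilities $\frac1k$, $\frac rk$ and $\frac{k-1-r}k$. The resulting bound on the expected drop is affine in~$r$. It is at most one for $r=k-1$ by~\eqref{eq:c1}, and for $r=0$ by~\eqref{eq:c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the first bound take $\alpha=\frac{\Delta+2}{2\Delta+1}$, $a_1=\frac1{2\Delta+1}$, and $a_k=0$ for $k\ge2$. Inequality~\eqref{eq:c1} is immediate, and so is~\eqref{eq:c2} for $k=1$. For $k=2$, \eqref{eq:c2} reads $\alpha\le\frac23$, which holds as $\Delta\ge4$. For $k\ge3$ it reads $\alpha+(1-\frac1k)\frac\Delta{2\Delta+1}\le1$, which holds as $k\le\Delta$.

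For the second bound put $\beta=\frac{\Delta-1}{2(\Delta-1+\ell)}$, $\alpha=1-\beta$, $q=\frac{\Delta-1}{\Delta+1}$, and
\[
b_k=\frac\beta{\Delta+1}\sum_{j\ge1}\frac{q^{j-1}}{k+j},\qquad a_k=b_{k-1}-b_k .
\]
The $a_k$ are positive and decreasing for $k\ge1$. We have $b_0=\frac{\beta\ell}{\Delta-1}=\alpha-\frac12$, so $\varphi(k)=\alpha-\frac12-b_k\le\alpha/2$. From $b_{k-1}=\frac\beta{(\Delta+1)k}+qb_k$ we get
\begin{equation}\label{eq:rec}
(\Delta+1)a_k+2b_k=\beta/k .
\end{equation}
This gives \eqref{eq:c1} and~\eqref{eq:c2} for $k=1$. For $k\ge2$ it gives $(\Delta-1)a_k+b_k\le\beta/2$ and $(k-1)a_{k-1}\le\beta/2$, and~\eqref{eq:c1} follows. Since $\alpha-2\varphi(k)=\beta+2b_k$, \eqref{eq:rec} turns~\eqref{eq:c2} into $(k-1)a_{k-1}-ka_k\le b_k$. Using~\eqref{eq:rec} once more,
\[
(\Delta+1)\bigl((k-1)a_{k-1}-ka_k\bigr)=2\bigl(kb_k-(k-1)b_{k-1}\bigr)\le2b_k .\qedhere
\]
\end{proof}

\section{A Tight Guarantee for Graphs with Maximum Degree Three}\label{sec:three}

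\begin{theorem}\label{thm:three}
If all degrees are at most three, then $\E|M|\ge\frac56\nu(G)$. Hence $\rho(3)=\frac56$.
\end{theorem}

The upper bound is the example from~\cite{bp} of two triangles joined by an edge. There the first step destroys the perfect matching with probability~$\frac12$, so $\E|M|=\frac52$ and $\nu=3$.

For the guarantee we describe the run as a game in which an adversary flips coins on edges. The game is general enough to allow the contraction of paths. We then bound its value by a potential.

\subsection{The Flip Game}

We consider loopless multigraphs that may have \emph{stubs}, that is, edges with a single endpoint. A stub contributes one to the degree and cannot be used in a matching. Other edges are \emph{proper}. Degrees are at most three. A node is \emph{heavy}, \emph{light}, or a \emph{leaf} if its degree is three, two, or one. A \emph{position} is such a multigraph with a set of \emph{marked} edges such that:
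\begin{enumerate}[label=(P\arabic*),noitemsep,leftmargin=3em]
\item Every stub at a heavy node is marked. Of the edges that join the same two heavy nodes, at most one is unmarked.
\item Every component has a non-heavy node or a marked edge.
\end{enumerate}
An edge is \emph{active} if it is marked or has a light endpoint. We write $G-g$ for the deletion of the edge~$g$, and $G\setminus g$ for the deletion of its endpoints. Both yield positions. The \emph{gain} $\gamma(g)$ is $1$ for a proper edge and $0$ for a stub.

The \emph{value} $V(G)$ is $0$ if there are no edges. If $G$ has a leaf, with edge~$g$, we make the \emph{leaf move} and put $V(G)=\gamma(g)+V(G\setminus g)$. Otherwise the adversary \emph{flips} an active edge:
\[
V(G)=\min_{g\text{ active}}\tfrac12\bigl(\gamma(g)+V(G\setminus g)+V(G-g)\bigr).
\]
Two leaf moves either commute or give the same result up to isolated nodes. By induction, $V$ does not depend on which leaf is used, and $V$ is additive over components.

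Let $u$ be light with edges $g,g'$. Since $u$ is a leaf in $G-g$, a flip of $g$ has the value
\begin{equation}\label{eq:light}
\tfrac12\bigl(\gamma(g)+V(G\setminus g)+\gamma(g')+V(G\setminus g')\bigr).
\end{equation}
This is a step of \MG with first endpoint~$u$. So by induction $\E|M|\ge V(G)$ for every input graph that has no cubic component, viewed as a position without marks.

\head{Contraction.}
Let $w$ be light with two distinct neighbors $p$ and $q$, where $p$ is light. Let $e$ be the other edge at~$p$. To obtain the position $G/w$ we delete~$w$, identify $p$ with~$q$, and mark~$e$. If $e$ joined $p$ and~$q$, it becomes a stub.

\begin{lemma}\label{lem:contract}
$V(G)\ge V(G/w)+1$ and $\nu(G)\le\nu(G/w)+1$.
\end{lemma}
\begin{proof}
Put $G'=G/w$. A matching of $G$ becomes a matching of $G'$ if we drop its edge inside $\{p,w,q\}$ or, if there is none, its edge at~$p$. This gives the second claim.

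For the first claim we use induction on the number of edges. It is immediate if $q$ is a leaf or if $p,w,q$ form a triangle component, so we exclude these cases. For every edge $g$ not incident with~$w$ we have
\begin{equation}\label{eq:sim}
V(G-g)\ge1+V(G'-g),\qquad \gamma_G(g)+V(G\setminus g)\ge1+\gamma_{G'}(g)+V(G'\setminus g).
\end{equation}
Indeed, if $w$ and $p$ are still light after the operation, then \eqref{eq:sim} is the induction hypothesis. If the operation removes both $p$ and~$q$, then $g$ has gain $1$ in $G$ and $0$ in~$G'$, and the results agree up to the isolated node~$w$. In all other cases $w$ or $p$ has become a leaf, and one leaf move of gain~$1$ produces the corresponding result for~$G'$.

If $G$ has a leaf, it is also a leaf of~$G'$ and \eqref{eq:sim} applies. Otherwise $G'$ has no leaf either. An active edge of $G$ that is not incident with $w$ is active in~$G'$, and \eqref{eq:sim} applies again. Finally, a flip at~$w$ has the value $1+\frac12\bigl(V(G-w-p)+V(G-w-q)\bigr)$. Here $G-w-p$ is $G'-e$, and $V(G-w-q)=\gamma_{G'}(e)+V(G'\setminus e)$. As $e$ is active in~$G'$, this value is at least $1+V(G')$.
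\end{proof}

\subsection{Almost Bipartite Positions}

One case of our induction requires a direct look at positions that are close to bipartite. Let $f(G)$ count the marked edges all of whose endpoints are heavy. If $f(G)=0$, then only edges at light nodes can be flipped, now and later in the game.

\begin{lemma}\label{lem:pure}
Let $f(H)=0$. Let $A$ be an independent set of nodes without stubs whose \emph{deficit} $\sum_{a\in A}\max\{0,2-d(a)\}$ is at most one. Let $D$ be the set of the other nodes.
\begin{enumerate}[label=\alph*),noitemsep]
\item If $D$ is independent and has no heavy node, then $V(H)\ge|A|$.
\item Let $D$ consist of a triangle $K$ without stubs that is left by at most two edges, and of non-heavy nodes without neighbors in~$D$. Then $V(H)\ge|A|+1$.
\item Let $H$ have no leaf, and let $D$ be independent with exactly one heavy node~$z$. A \emph{ring} is a cycle through $z$ whose other nodes are light. Then $V(H)\ge|A|-\frac12$, and $V(H)\ge|A|-\frac14$ if there is no ring.
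\end{enumerate}
\end{lemma}
\begin{proof}
All parts are by induction on the number of edges.

a) A node of $A$ is only removed with gain one. A move at a leaf in $D$ does not change the degrees of the remaining $A$-nodes. A move at a leaf in $A$ removes the deficit, and the remaining $A$-nodes lose at most one edge in total. A flip occurs at deficit zero, and in each outcome they lose at most one edge as well. So the hypothesis is preserved.

b) If at most one edge leaves $K$, we contract $K$ by Lemma~\ref{lem:contract} and apply~a). Otherwise $K$ has heavy nodes $z,z'$ and a light node~$w$, and $zz'$ is not active. A flip at $w$ matches $w$ to $z$ or to~$z'$. If a move matches $z$ to a node of~$A$, we follow it by the leaf move $wz'$, and symmetrically for~$z'$. In both cases $K$ yields one extra edge, the remaining $A$-nodes lose at most one edge, and a) applies. All other moves preserve the hypothesis as in~a).

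c) We call $|A|-V(H)$ the \emph{loss}. Consider an optimal flip, and let $P$ be the maximal trail through the flipped edge whose inner nodes are light. Unless $P$ is a whole cycle component, each end of $P$ is a heavy node or a stub. We follow the flip by the leaf moves along~$P$. Then the edges of $P$ are alternately taken and discarded, the two outcomes are complementary, and all inner $A$-nodes are matched. So an end node is matched in one outcome and merely loses an edge in the other. If both ends are the same node, then $P$ is an even cycle and this node is matched in both outcomes.

Assume first that $z$ is not an end of $P$. The deficit stays zero, and we go on with moves at leaves in $D$ as long as possible. Then either $z$ has lost an edge and there is no loss by~a), or the hypothesis of~c) holds again. This gives the bound~$\frac12$. It also gives the bound~$\frac14$, unless one outcome has a ring although $H$ has none. That ring contains an end $a\in A$ of $P$ which has become light. In the other outcome $a$ is matched, and the moves at leaves in $D$ run along the ring until $z$ loses an edge. This outcome has no loss, so the average loss is at most~$\frac14$.

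Now let $z$ be an end of~$P$. If $P$ is a ring, then a) applies to both outcomes. Otherwise a) applies to the outcome in which $z$ merely loses an edge. In the other outcome $z$ is matched. We then make the leaf moves along the two other maximal trails with light inner nodes that start at~$z$. If these trails are distinct, all their inner $A$-nodes get matched, and heavy $A$-nodes lose at most two edges in total. The deficit is at most one, so there is no loss by~a). If they form a ring, then one of its $A$-nodes is lost and a) applies to the rest. So the average loss is at most~$\frac12$, and there is no loss if $H$ has no ring.
\end{proof}

\subsection{The Potential}

Let $s(G)$ be the number of stubs and $t(G)$ the number of components that are odd cycles. We define the potential and the \emph{excess} by
\[
\Psi(G)=\sum_v\min\{d(v),2\}-s(G)-f(G)-t(G),\qquad \ex(G)=6V(G)-\nu(G)-\Psi(G).
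\]

\begin{lemma}\label{lem:main}
Every position has $\ex(G)\ge0$.
\end{lemma}

The proof takes up this subsection and the next. We use induction on the number of edges. Fix~$G$, call a position \emph{small} if it has fewer edges than~$G$, and assume that small positions have non-negative excess.

\head{Deleting Nodes.}
Suppose that a node set $R$ is deleted from some position. Let $\pi$ be the number of edges between $R$ and the other nodes, and let $h$ be the number of heavy nodes outside $R$ that these edges meet. Let $\tau$ be the number of new odd cycle components, and let $\sigma\ge0$ be the decrease of $s+f$. Then $\Psi$ drops by at most
\begin{equation}\label{eq:drop}
\sum_{v\in R}\min\{d(v),2\}+\kappa-\sigma,\qquad\text{where }\kappa=\kappa(R)=\pi-h+\tau .
\end{equation}
Each new odd cycle component contains one of the $h$ heavy nodes, so $\kappa\le\pi$.

The \emph{slack} of a leaf move is the excess before the move minus the excess after it. It is an integer, and it is zero for a stub. A move that matches a leaf to~$v$ decreases $\nu$ by one. Its slack is therefore at least
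\begin{equation}\label{eq:slack}
4-\min\{d(v),2\}-\kappa+\sigma\ \ge\ 0,\qquad\text{since }\kappa\le d(v)-1 .
\end{equation}

\head{Contracting Nodes.}
A contraction of $w$ decreases $\Psi$ by at most~$5$. Indeed, it removes two nodes and creates at most one new stub or one new edge counted by~$f$; a triangle component has $\Psi=5$ and is replaced by a component with $\Psi=0$. If both neighbors of $w$ are light and $w$ is not on a triangle, then the decrease is~$4$. By Lemma~\ref{lem:contract},
\begin{equation}\label{eq:contr}
\ex(H)\ge\ex(H/w),\qquad\text{and }\ex(H)\ge\ex(H/w)+1\text{ in the latter case.}
\end{equation}

\begin{lemma}\label{lem:bonus}
Let $H$ be small.
\begin{enumerate}[label=\alph*),noitemsep]
\item If $H$ has a leaf with a non-heavy neighbor, then $\ex(H)\ge1$.
\item If $H$ has a light node that is not on a triangle and whose two edges both lead to non-heavy nodes, then $\ex(H)\ge1$.
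\item Let $H=H_0-u-v$, where every maximum matching of $H_0$ matches $u$ with $v$, and $\kappa(\{u,v\})\ge1$ in~$H_0$. Then $\ex(H)\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) follows from~\eqref{eq:slack}. For b), if one of the neighbors is a leaf we use~a), and if there are two distinct light neighbors we use~\eqref{eq:contr}. Otherwise the component is a double edge, which has excess~$1$.

For c) we use induction. Every former neighbor $x$ of $u$ or $v$ is essential in~$H$. Otherwise we could extend a maximum matching of $H$ by an edge from $x$ to $u$ or~$v$, and obtain a maximum matching of $H_0$ that avoids~$uv$. Since $\kappa\ge1$, some such $x$ has degree at most one in $H$ or lies in an odd cycle component. As $x$ is essential, it must be a leaf with a proper edge $xy$, and this edge belongs to every maximum matching of~$H$. If $\kappa(\{x,y\})\le0$ in~$H$, the leaf move has slack at least~$2$. Otherwise $\ex(H)\ge\ex(H-x-y)\ge2$ by induction.
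\end{proof}

\subsection{The Proof of Lemma~\ref{lem:main}}

By additivity, \eqref{eq:slack} and~\eqref{eq:contr}, we may assume that $G$ is connected, has no leaf, and admits no contraction. If two light nodes are adjacent, then $G$ is a double edge, or an edge with a stub at either end. These have excess $1$ and~$0$. A node with two stubs and no other edge has excess~$0$. So from now on $G$ has a heavy node, and
\[
\text{\emph{no two light nodes of $G$ are adjacent.}}
\]
Hence every odd cycle of $G$ has at least two heavy nodes, and one with exactly two is a triangle. In particular $\tau\le h/2$ when nodes are deleted from~$G$.

Consider an optimal flip. If the flipped edge has a light endpoint, we describe its outcomes by~\eqref{eq:light}. Let $G_1,G_2$ be the two outcomes, $\Gamma$ the sum of their gains, and $Z$ the sum of their drops of $\nu+\Psi$. We have to show that
\[
2\ex(G)=6\Gamma-Z+\ex(G_1)+\ex(G_2)\ge0 .
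\]
We bound $Z$ by~\eqref{eq:drop}.

\head{Case 1: a light node $u$ with a double edge to~$y$.}
Both outcomes are $G-u-y$. Each has gain~$1$ and drop at most $1+4+1$.

\head{Case 2: a marked stub $g$ at a heavy node~$y$.}
Here $\Gamma=0$. The drop is at most $-2$ for $G-g$, and at most $1+2+\kappa-2$ for $G-y$. So $Z\le\kappa-1$ with $\kappa\le2$. If $\kappa=2$, then both other edges at $y$ lead to light nodes, and $\ex(G-g)\ge1$ by Lemma~\ref{lem:bonus}b).

\head{Case 3: a light node $u$ with a stub and a heavy neighbor~$y$.}
The outcomes are $G-u$ and $G-u-y$, and $\Gamma=1$. Let $\delta=\nu(G)-\nu(G-u)$ and $\kappa=\kappa(\{u,y\})\le2$. The drops are at most $\delta+1$ and $1+3+\kappa$, so $Z\le5+\delta+\kappa$. If $\kappa=2$, then $\ex(G-u)\ge1$ as in Case~2. This settles $\delta=0$. If $\delta=1$, then every maximum matching contains $uy$. So either $\kappa\le0$, or $\ex(G-u-y)\ge2$ by Lemma~\ref{lem:bonus}c).

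\head{Case 4: a light node $u$ with distinct heavy neighbors $x,y$.}
Here $\Gamma=2$. Let $c_x$ be the value of $\kappa-\sigma$ for $R=\{u,x\}$, and let $e_x=\ex(G-u-x)$. Define $c_y$ and $e_y$ likewise. Since $\pi\le3$ and $h\ge1$, we have $c_x\le2$. We claim that $c_x=2$ implies $e_y\ge1$.

If $c_x=2$, then $\pi=3$, $\sigma=0$, and either $h=1$, or $h=2$ and $\tau=1$. Let $h=1$. The two other edges at $x$ lead to light nodes or to~$y$, and by~(P1) not both lead to~$y$. If both lead to light nodes, Lemma~\ref{lem:bonus}b) applies to $x$ in $G-u-y$. Otherwise Lemma~\ref{lem:bonus}a) applies to~$x$. Let $h=2$ and $\tau=1$. Then $y$ lies on a triangle with a light node~$w$, and Lemma~\ref{lem:bonus}a) applies to $w$ in $G-u-y$. This proves the claim.

Hence $c_x-e_y\le1$, and by symmetry $c_y-e_x\le1$. If $\nu$ drops by one in both outcomes, then $Z\le10+c_x+c_y$ and we are done. Otherwise $Z\le11+c_x+c_y$, and one edge at $u$, say $uy$, belongs to every maximum matching. If $c_y\le0$, then $c_y-e_x\le0$. If $c_y\ge1$, then $e_y\ge2\ge c_x$ by Lemma~\ref{lem:bonus}c). Either way we save the missing unit.

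\head{Case 5: a marked edge $g=xy$ between heavy nodes.}
Here $\Gamma=1$. Put $H=G-g$ and $T=G-x-y$. If $H$ has an odd cycle component, then $H$ is a triangle, and $6V(G)=6\ge\nu(G)+\Psi(G)$. So assume otherwise; then $\Psi(H)\ge\Psi(G)+1$.

Since $\nu(G)=\max\{\nu(H),1+\nu(T)\}$, the two drops of $\nu$ sum to at most~$2$. For $R=\{x,y\}$ let $\sigma'=\sigma-1$ be the decrease of $s+f$ not counting~$g$, and put $c=\kappa-\sigma'$. Then $Z\le2-1+(3+c)$, and we have to show that
\[
c\le2+\ex(H)+\ex(T).
\]
We may assume $c\ge3$. Then $x$ and $y$ have no stub and no second edge between them, so $\pi=4$.

Let $h=0$, so that all four edges lead to light nodes. If $x$ has a double edge in~$H$, then $x$ and $y$ lie in different components, and Lemma~\ref{lem:bonus}b) applies to each. Otherwise we contract~$x$, gain one unit by~\eqref{eq:contr}, and apply Lemma~\ref{lem:bonus}b) to $y$ in $H/x$. In both cases $\ex(H)\ge2$, which suffices.

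Let $h\ge1$. Then $c=3$, $\sigma'=0$, and either $h=1$, or $h=2$ and $\tau=1$. We need one unit of excess. If $x$ or $y$ has two edges to light nodes, Lemma~\ref{lem:bonus}b) gives $\ex(H)\ge1$. So by~(P1) we may assume that $x$ has one light neighbor~$x'$, that $y$ has one light neighbor~$y'$, and that one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $x$ and $y$ have a common heavy neighbor $z$;
\item $x$ and $y$ are adjacent to the two heavy nodes of a triangle $K$ whose third node is light.
\end{enumerate}
If $x'=y'$, then Lemma~\ref{lem:bonus}b) applies to this node in~$H$. So let $x'\ne y'$. We may also assume $\ex(T)<1$.

We show that these assumptions determine the structure of~$H$. Make leaf moves in $T$ until no leaf is left. All of them have slack zero. By~\eqref{eq:slack}, whenever a leaf is matched to a node~$v$, this node is heavy, has no stub, and $\kappa=2$. We claim that all edges at $v$ lead to non-heavy nodes. As long as this has been true, every remaining heavy node of $G$ other than $z$ and the nodes of $K$ is still heavy. If $v$ had a heavy neighbor, then $\kappa=2$ would require an odd cycle with a single heavy node. Such a cycle would contain two adjacent light nodes of~$G$. This proves the claim.

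Let $A$ consist of $x$, $y$ and all these nodes~$v$. In $H$ the set $A$ is independent, $x$ and $y$ are light, and its other nodes are heavy. A neighbor of $A$ outside $K$ is $z$ or is light in~$G$, and it loses all its edges during the leaf moves. A leaf is only matched to a heavy node, so all proper edges of such a neighbor lead to~$A$. Since $G$ is connected, $H$ consists of $A$, these neighbors, and $K$ in case~(ii). Finally, $\sigma'=0$ gives $f(H)=0$. So Lemma~\ref{lem:pure} applies to~$H$.

Exactly $3|A|-2$ edges of $H$ meet~$A$. A light node outside $A\cup K$ contributes to $\Psi$ the number of its edges to~$A$.

In case~(i) we get $\Psi(H)\le2|A|+(3|A|-2)-1$ and $\nu(H)\le|A|$. The only light nodes of $A$ are $x$ and $y$, and $x'\neq y'$, so there is no ring. By Lemma~\ref{lem:pure}c) we have $\ex(H)\ge6(|A|-\frac14)-(6|A|-3)>1$.

In case~(ii) we get $\Psi(H)\le2|A|+(3|A|-4)+6$ and $\nu(H)\le|A|+1$. By Lemma~\ref{lem:pure}b) we have $\ex(H)\ge3$. This completes the proof of Lemma~\ref{lem:main}.\qed

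\subsection{The Proof of Theorem~\ref{thm:three}}

First let $G$ have no cubic component. Each leaf move decreases $V$ and $\nu$ by one. When no leaf is left, say with $n'$ non-isolated nodes, Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:core}
6V\ge\nu+2n'-t\ge5\nu,
\end{equation}
because $n'\ge2\nu+t$. Hence $\E|M|\ge V(G)\ge\frac56\nu(G)$.

The steps made in one component form a run of \MG on that component, for some selection rule. So it remains to treat a connected cubic graph $G$ with $n$ nodes. Let $u$ be the first endpoint of the first step. For a neighbor $v$ the graph $G-u-v$ has no cubic component, and we put
\[
X_v=6\bigl(1+V(G-u-v)\bigr)-5\nu(G).
\]
We have to show $\sum_vX_v\ge0$. Call $v$ \emph{good} if $uv$ belongs to a maximum matching. At least one neighbor is good, and a good neighbor has $X_v\ge1$.

Let $v$ not be good. Match $uv$ and make leaf moves until no leaf is left. Suppose that $j$ edges have been matched in total, and that $i$ isolated nodes and $t$ odd cycle components remain. Then $\nu$ has dropped by $j+1$, and the first inequality in~\eqref{eq:core} gives
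\[
X_v\ge\bigl(2n-4\nu(G)\bigr)+j-2i-t-1 .
\]
Apart from the matched edges, at most $4+2(j-1)$ edges have been deleted. We charge each to the endpoint that survived its deletion. Each of the $j-1$ leaves is charged twice, and each isolated node and each odd cycle at least three times. So $i+t\le1$. Also $i=1$ requires $j\ge2$.

As $n$ is even, it follows that $X_v\ge0$ unless $G$ has a perfect matching and $(j,i,t)$ is $(1,0,1)$ or $(2,1,0)$. In these cases $X_v\ge-1$, and $u$ lies in a set $S$ of five nodes that is left by exactly one edge. The set $S$ induces $K_4$ with one subdivided edge.

If $u$ has two good neighbors, we are done. Otherwise note that every perfect matching uses the edge leaving~$S$. The other four nodes of $S$ induce $K_4$ minus an edge, so each of them has two good neighbors. Therefore $u$ is the subdividing node, and its good neighbor $v$ lies outside~$S$. Then $G-u-v$ has a component with $V=\nu=2$, namely $K_4$ minus an edge. So $X_v\ge3$, and $\sum_vX_v\ge3-1-1>0$.\qed

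\section{Conclusion}

We have determined the worst case advantage of \MG over the trivial ratio~$\frac12$ up to a factor of $1+o(1)$, and its exact ratio for maximum degree three.

We do not know the exact value of $\rho(\Delta)$ for any $\Delta\ge4$, and the lower order terms of Theorems~\ref{thm:hard} and~\ref{thm:general} differ by $O(\sqrt{\log\Delta}/\Delta)$. The graphs of Theorem~\ref{thm:hard} contain triangles, so our upper bound does not cover bipartite inputs. Finally, the tight example of Theorem~\ref{thm:regular} relies on adversarial neighbors. It remains open how much a random neighbor adds on regular graphs.

\end{document}
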